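\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Arc connection in the plane is $G_{\delta\sigma\delta}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Two points of a space belong to the same arc component if some path joins them.
  Becker asked how complex this relation can be on a compact subset of the plane, and in 2024 Debs and Saint Raymond showed that it is Borel.
  We find its exact Borel class: it is $\bP^0_4$ on every planar $G_\delta$ set, and some planar continuum has a $\bP^0_4$-complete arc component.
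  We also prove that the accessible boundary points of a plane domain form a $\bP^0_3$ set, which is again optimal.
\end{abstract}

\section{Introduction}

For a subset $X$ of a Euclidean space, let $E_X$ be the set of pairs $(x,y)$ that are joined by a path in $X$.
This is the \emph{arc connection relation} of $X$, and its classes are the \emph{arc components}.
If $X$ is compact, or more generally $G_\delta$, then $E_X$ is analytic.
In three dimensions nothing better is true.
Kunen and Starbird \cite{KS82} found a continuum in $\R^3$ with a non-Borel arc component, and Becker \cite{Be98} realized every analytic equivalence relation on the Cantor set by arc connection in a compact subset of $\R^3$.

Kunen and Starbird asked whether a planar continuum can have a non-Borel arc component, and Becker asked how complex $E_X$ can be for compact $X \subset \R^2$; see \cite{Uy25} for this history.
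Becker and Pol \cite{BP01} showed that for a planar $G_\delta$ set, $E_X$ is Borel as soon as its classes are, and Debs and Saint Raymond \cite{DSR24} proved that it is always Borel.
Hevessy, Uyar and Vejnar \cite{HUV26,Uy25} then showed that it is Borel reducible to the Vitali relation $E_0$.
These results do not locate $E_X$ in the Borel hierarchy, since even a relation with two classes can have arbitrarily high Borel rank.
To our knowledge, no countable ordinal was known to bound the ranks of the arc components of all planar continua.

Our main result is that the fourth level always suffices.

\begin{theorem}
\label{thm:upper}
  If $X \subset \R^2$ is a $G_\delta$ set, then $E_X$ is a $\bP^0_4$, that is $G_{\delta\sigma\delta}$, subset of $\R^2 \times \R^2$.
  In particular, every arc component of $X$ is $\bP^0_4$.
\end{theorem}

The proof does not use the theorem of Debs and Saint Raymond.
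The bound cannot be lowered, even for a single arc component of a compact connected set.

\begin{theorem}
\label{thm:lower}
  There is a continuum $X \subset \R^2$ with a $\bP^0_4$-complete arc component.
  Consequently $E_X$ is $\bP^0_4$-complete.
\end{theorem}

The same tools apply to an older notion.
A boundary point of an open set $U$ is \emph{accessible} if some path starts at that point and otherwise lies in $U$.
Mazurkiewicz \cite{Ma36} proved that in the plane the accessible points form a Borel set.
We obtain the exact class when $U$ is a \emph{domain}, that is, a nonempty connected open set.

\begin{theorem}
\label{thm:access}
  The accessible boundary points of a domain $U \subset \R^2$ form a $\bP^0_3$, that is $F_{\sigma\delta}$, set.
  This set is $\bP^0_3$-complete for some domain whose complement is a continuum.
\end{theorem}

\begin{corollary}
\label{cor:access}
  The accessible boundary points of an arbitrary open subset of $\R^2$ form a $\bD^0_4$ set.
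\end{corollary}

The plan of the proof comes from T\"orm\"a's theorem \cite{To23} that the winning condition of infinite Hex is arithmetic.
That condition also asserts the existence of a path.
T\"orm\"a extracts the path by K\"onig's lemma when there are finitely many candidates at each scale.
When there are infinitely many, they run side by side, and planarity forces a path among them to imitate its neighbors.
We follow this division.
Lemma~\ref{lem:no-room} limits the number of candidates near a point, and Lemma~\ref{lem:squeeze} handles arcs that run side by side.
The additional difficulty is that the endpoints now range over the plane and the candidates may be uncountable in number.
As in \cite{To23}, the lower bound comes from parallel paths that are made to oscillate.

\section{Definitions and notation}

\subsection{Paths and plane topology}

A \emph{path} is a continuous map $\gamma : [0,1] \to \R^2$, which we often identify with its image.
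It \emph{starts} at $\gamma(0)$.
Families of paths carry the uniform metric.
An \emph{arc} is an injective path, and its \emph{interior} is $\gamma((0,1))$.
A \emph{triod} is a union of three arcs that share one endpoint, the \emph{center}, and are otherwise disjoint.

For $W \subset \R^2$, a \emph{$W$-path} is a path with $\gamma((0,1]) \subset W$.
A point is \emph{accessible from $W$} if some $W$-path starts there; this includes the points of $W$.
A set is \emph{$W$-thin} if it is covered by countably many $W$-paths.
If $W$ is contained in a given open disc $\Omega$, an \emph{exit} of $W$ is a point of $\partial\Omega$ that is accessible from $W$.

For $\epsilon > 0$, let $v_\epsilon(\gamma)$ be the largest $k$ for which there are times $t_0 < \cdots < t_k$ with $|\gamma(t_i) - \gamma(t_{i-1})| > \epsilon$ for $1 \leq i \leq k$.
It is finite by uniform continuity.

Besides the Jordan curve theorem and the nonplanarity of $K_{3,3}$, we use the following classical facts.
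\begin{itemize}
\item A path between distinct points contains an arc between them.
\item Every family of pairwise disjoint triods in the plane is countable \cite{Mo28}.
\item For every arc $\gamma$, some homeomorphism of the plane sends $\gamma(t)$ to $(t,0)$ for all $t$ (Schoenflies).
\item If a continuum is a finite union of continua of diameter at most $\epsilon$ for every $\epsilon > 0$, then it is locally connected (Sierpi\'nski), and hence path connected \cite[Chapter~VIII]{Na92}.
\end{itemize}

\subsection{Descriptive set theory}

We follow \cite{Ke95} for the classes $\bS^0_k$, $\bP^0_k$ and $\bD^0_k$.
A $\bP^0_k$ set is \emph{$\bP^0_k$-complete} if every $\bP^0_k$ subset of $\{0,1\}^\N$ is a continuous preimage of it.
Such a set is not $\bS^0_k$.
By the reduction property, any two $F_\sigma$ sets have disjoint $F_\sigma$ subsets with the same union.

Let $C \subset [0,1]$ be the middle thirds Cantor set, identified with $\{0,1\}^\N$, and write $u|n$ for the prefix of $u$ of length $n$.
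A $G_\delta$ subset of $C$ consists of the sequences with infinitely many prefixes in some set of words.
Hence for every $\bP^0_3$ set $B \subset C$ there are sets of words $T_1, T_2, \ldots$ with
\begin{equation}
\label{eq:normal}
  u \in B \iff \text{each $T_m$ contains only finitely many prefixes of $u$}.
\end{equation}

The next lemma produces the Borel sets in our upper bounds.

\begin{lemma}
\label{lem:hull}
  Let $A \subset \R^d$ and $k \geq 2$, and for each $m \geq 1$ let $\mathcal{Z}_m$ be a countable cover of $\R^d$ by $\bP^0_k$ sets.
  Then there is a $\bP^0_{k+1}$ set $H \supset A$ with the following property.
  For each $z \in H$ there are sets $Z_m \in \mathcal{Z}_m$ containing $z$ and points $z_n \in A$ converging to $z$, such that $z_n \in Z_m$ whenever $n \geq m$.
\end{lemma}

\begin{proof}
After intersecting with closed squares, we may assume that the members of $\mathcal{Z}_m$ have diameter at most $1/m$.
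Enumerate $\mathcal{Z}_m$, and let $Z_m(z)$ be its first member containing $z$.
A \emph{cell} is a set obtained by prescribing $Z_1(z), \ldots, Z_n(z)$ for some $n$.
There are countably many cells, and each is $\bD^0_{k+1}$.
Let $H$ be the complement of the union of the cells that miss $A$.
Given $z \in H$, choose $z_n \in A$ in the $n$th cell of $z$.
\end{proof}

\section{Upper bound}
\label{sec:upper}

This section contains the proof of Theorem~\ref{thm:upper} and the upper bounds for accessible points.
We look for covers whose members leave only finitely many choices for a path at a given scale.
Lemma~\ref{lem:hull} and compactness will then produce a path.

\begin{remark}
  In contrast with Hex, no single arithmetic formula in $X$, $x$ and $y$ can define the relation.
  If the set of triples with $X \subset \R^2$ compact and $(x,y) \in E_X$ were Borel, the path connected compact subsets of the plane would form a coanalytic set, and by \cite{DSR} they do not.
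  Our covers depend on countably many choices made for each $X$.
\end{remark}

The first lemma says that there is little room for three disjoint connected sets to approach the same points.
It is related to a theorem of Whyburn \cite[Theorem~A]{Wh28}, and the pruning in its proof is a standard device, used for example in \cite{So94}.
None of the sets involved needs to be definable.

\begin{lemma}
\label{lem:no-room}
  Let $V, W, W' \subset \R^2$ be pairwise disjoint and path connected.
  Let $A \subset \overline{V}$ consist of points accessible from $W$, and let $A' \subset \R^2 \setminus V$ consist of points accessible from $W'$.
  Then there is an $F_\sigma$ set $Z$ such that $A \setminus Z$ is $W$-thin and $A' \cap Z$ is $W'$-thin.
\end{lemma}

\begin{proof}
Suppose that $\mathcal{I}$ is a $\sigma$-ideal of subsets of the plane and $\mathcal{P}$ is a family of paths, each belonging to $\mathcal{I}$, whose set of starting points is not in $\mathcal{I}$.
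We \emph{prune} $\mathcal{P}$ by deleting every relatively open subfamily whose set of starting points is in $\mathcal{I}$.
By second countability, what remains is nonempty and has no nonempty relatively open subfamily of this kind.
In a product of three pruned families, each condition $\gamma_i(0) \notin \gamma_j$ with $i \neq j$ is therefore open and dense, so some triple satisfies all six of them.

Let $\mathcal{I}$ be generated by the $W$-paths and the closed sets whose intersection with $A'$ is $W'$-thin.
We must show that $A \in \mathcal{I}$, so suppose otherwise.
Fix $w \in W$, prune the family of $W$-paths from $A$ to $w$, and take a triple $\gamma_1, \gamma_2, \gamma_3$ as above from the pruned family.
Choose disjoint closed discs $D_i$ centered at $\gamma_i(0)$ and neighborhoods $N_i$ of $\gamma_i$ in the pruned family, such that the paths of $N_i$ avoid $D_j$ for $j \neq i$, and the closure $Z_i$ of their starting points lies in the interior of $D_i$.

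As $Z_i \notin \mathcal{I}$, the set $Z_i \cap A'$ is not $W'$-thin.
Fix $w' \in W'$ and prune again, now using the ideal of $W'$-thin sets.
We obtain $W'$-paths $\beta_i$ from points $x_i \in Z_i \cap A'$ to $w'$, with $x_i \notin \beta_j$ for $i \neq j$.

Since $x_i \in \overline{V} \setminus V$, there is a path $T$ in $V$ that passes as close as we like to all three points $x_i$ and contains none of them.
Let $B_i$ be the closed disc centered at $x_i$ whose radius is the distance from $x_i$ to $T$.
We choose $T$ so that $B_i \subset D_i$ and $B_i \cap \beta_j = \emptyset$ for $i \neq j$.
Note that $w, w' \notin B_i$.
Because $x_i \in Z_i$, some $\gamma_i' \in N_i$ starts in the interior of $B_i$.

Let $T' \subset W$ be the union over $i$ of the parts of $\gamma'_i$ from their last visit to $B_i$ onward, and define $T'' \subset W'$ in the same way from the $\beta_i$.
The sets $T, T', T''$ are disjoint and path connected, and each meets all three discs $B_i$ but not their interiors.
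In each of them choose a finite tree joining one point from every circle $\partial B_i$, and join these nine points to the respective centers by radii.
The resulting plane graph has $K_{3,3}$ as a minor, a contradiction.
\end{proof}

We need one consequence for finite families and one for infinite families.

\begin{lemma}
\label{lem:finite}
  If $W_1, \ldots, W_k \subset \R^2$ are pairwise disjoint and path connected, then there are $F_\sigma$ sets $H_i \supset W_i$ such that each point lies in at most three of them.
\end{lemma}

\begin{proof}
We may assume $k \geq 3$.
For $i < j < l$, apply Lemma~\ref{lem:no-room} to $W_i, W_j, W_l$ with $A = W_j \cap \overline{W_i}$ and $A' = W_l$ to get a set $Z$.
Exchange $j$ and $l$ to get a set $Z'$.
Take disjoint $F_\sigma$ sets $U \subset Z$ and $U' \subset Z'$ with $U \cup U' = Z \cup Z'$.
For each $j$, let $M_j \subset W_j$ be a $\sigma$-compact set containing all the $W_j$-thin subsets of $W_j$ that arise in these applications.
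The three $F_\sigma$ sets
\[
  \overline{W_i}, \qquad U \cup (\R^2 \setminus \overline{W_i}), \qquad U' \cup (\R^2 \setminus \overline{W_i})
\]
have empty intersection and contain $W_i$, $W_j \setminus M_j$ and $W_l \setminus M_l$, respectively.
Let $H'_j$ be the intersection of the sets so assigned to the index $j$, over all triples containing $j$.
No point lies in three of the $H'_j$ or in two of the $M_j$, so we can take $H_j = H'_j \cup M_j$.
\end{proof}

\begin{lemma}
\label{lem:infinite}
  Let $\Omega$ be an open disc, and let $(W_i)$ be countably many distinct arc components of a set $Y \subset \Omega$, each having an exit.
  Let $A_i \subset \Omega \setminus \bigcup_{j \neq i} W_j$ consist of points accessible from $W_i$.
  Then the plane has a countable cover by $G_\delta$ sets, each of which is a singleton or meets at most two of the $A_i$.
\end{lemma}

\begin{proof}
For $i \neq j$, the set $W' = (\R^2 \setminus \Omega) \cup \bigcup_{k \neq i,j} W_k$ is path connected.
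Apply Lemma~\ref{lem:no-room} to $W_i, W_j, W'$ with $A = A_j \cap \overline{W_i}$ and $A' = \bigcup_{k \neq i,j} A_k$, and call the resulting set $Z_{ij}$.
Apart from its starting point, the part of a $W'$-path inside $\Omega$ is a countable union of paths in $Y$, each lying in a single $W_k$.
Hence all the thin sets that arise are contained in a set $M$ which is a countable union of singletons and of compact subsets of individual sets $W_k$.

Our cover contains these singletons and compact sets; a subset of $W_k$ can meet only $A_k$.
Next, each $Z_{ij} \setminus M$ is a countable union of $G_\delta$ sets, and can meet only $A_i$ and $A_j$.
The $G_\delta$ set $\overline{W_i} \setminus (M \cup \bigcup_{j \neq i} Z_{ij})$ can meet only $A_i$.
Finally, the complement of $\bigcup_i \overline{W_i}$ meets no $A_i$.
\end{proof}

This is already enough for open sets.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:access}]
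Let $A$ be the set of accessible boundary points of $U$.
For each $m$, cover the plane by countably many open discs $\Omega$ whose diameter is less than $1/m$ and less than that of $U$.
Every component $W_i$ of $U \cap \Omega$ has an exit.
Apply Lemma~\ref{lem:infinite}, with $A_i$ the set of points of $\Omega \cap \partial U$ accessible from $W_i$, and intersect the resulting sets with $\Omega$.
Together they form a $G_\delta$ cover $\mathcal{Z}_m$.
Let $H \supset A$ be the $\bP^0_3$ set given by Lemma~\ref{lem:hull}.

Take $z \in H$, with $z_n$ and $Z_m$ as in that lemma, and let $\Omega_m \supset Z_m$ be the corresponding disc.
If some $Z_m$ is a singleton, then $z = z_m \in A$.
Otherwise fix a $U$-path $\gamma_n$ starting at $z_n$ for each $n$.
For fixed $m$, at most two components of $U \cap \Omega_m$ contain an initial part $\gamma_n((0,\epsilon))$ of a path with $n \geq m$.
A diagonal argument gives components $V_m$ of $U \cap \Omega_m$ with $V_m \cap V_{m+1} \neq \emptyset$ for all $m$.
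They shrink to $z$, so concatenating paths in them shows that $z$ is accessible from $U$.
Also $z = \lim z_n \in \partial U$.
Thus $H = A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:access}]
Let $U_i$ be the components of the open set and $A_i$ their sets of accessible boundary points.
The set $A = \bigcup_i A_i$ is $\bS^0_4$.
It lies in $\bigcup_i \overline{U_i}$, so it remains to show that each $A \cap \overline{U_i}$ is $\bP^0_4$.

A $U_j$-thin set of boundary points is countable.
So for distinct $j, k \neq i$, Lemma~\ref{lem:no-room} gives an $F_\sigma$ set $Z_{jk}$ which, up to countable sets, contains $A_k \cap \overline{U_i}$ and misses $A_j$.
Put $Z_j = \bigcup_{k \neq i,j} Z_{jk}$.
For all but countably many $x \in \overline{U_i}$ we have
\[
  x \in A \iff x \in A_i \vee \big( (\exists j \neq i : x \notin Z_j) \wedge (\forall j \neq i : x \in Z_j \cup A_j) \big),
\]
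and the right side is a Boolean combination of $\bP^0_3$ conditions.
\end{proof}

A $G_\delta$ set may meet a disc in uncountably many arc components.
We keep track of them through their exits.
The next lemma lets us treat the exit as an additional coordinate, at the price of passing to $\bP^0_3$ covers.

\begin{lemma}
\label{lem:exits}
  Let $\Omega$ be an open disc, let $Y \subset \Omega$ contain no triod, and let $F_0, F_1, \ldots$ be compact subsets of $\R^2 \times \partial\Omega \times \R^2$.
  Then $\R^2 \times \R^2$ has a countable cover by $\bP^0_3$ sets $Z$, each with a number $p$ satisfying the following.
  If $(x,y) \in Z$, $x \in Y$, $\theta$ is an exit of the arc component of $x$ in $Y$, and $(x,\theta,y) \in \bigcup_n F_n$, then $(x,\theta,y) \in F_0 \cup \cdots \cup F_p$.
\end{lemma}

\begin{proof}
An arc component $W$ of $Y$ has at most two exits.
Otherwise, join two of them by an arc through $W$, and follow a $W$-path from the third until it first meets this arc; this gives a triod in $W$.
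For each $W$ with an exit, list its exits as $\theta_1(W), \theta_2(W)$, possibly with repetition.

Let $\mathcal{I}_n$ be a partition of $\partial\Omega$ into $2^n$ equal half-open intervals.
For fixed $n$ and $s \in \{1,2\}$, the sets $I \cup \bigcup \{W : \theta_s(W) \in I\}$ for $I \in \mathcal{I}_n$ are disjoint and path connected.
Apply Lemma~\ref{lem:finite} for both values of $s$ and take unions.
We get $F_\sigma$ sets $H_I$ such that
\[
  \mathcal{I}_n(x) = \{ I \in \mathcal{I}_n : x \in H_I \}
\]
has at most six elements for every $x \in \R^2$, and covers the exits of the component of $x$ when $x \in Y$.

For $0 \leq c \leq 6$ and $q \in \N$, let $Y_{c,q}$ be the set of $x \in \R^2$ such that $|\mathcal{I}_n(x)| \leq c$ for all $n \geq q$ and $|\mathcal{I}_n(x)| \geq c$ for infinitely many $n$.
These sets are $\bP^0_3$ and cover the plane.
Fix $c$ and $q$, and define a compact subset of $\partial\Omega$ by
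\[
  R(x) = \bigcap \Big\{ \overline{\textstyle\bigcup \mathcal{J}} : n \geq q, \ \mathcal{J} \subset \mathcal{I}_n(x), \ |\mathcal{J}| = c \Big\},
\]
an empty intersection being $\partial\Omega$.
If $x \in Y_{c,q}$, then $R(x)$ has at most $c$ points, as it is covered by $c$ arbitrarily short intervals.
If also $x \in Y$, it contains all exits of the component of $x$, since each $\mathcal{J}$ above equals $\mathcal{I}_n(x)$.

For compact $F$, the set of $(x,y)$ such that $\{x\} \times R(x) \times \{y\}$ misses $F$ is $F_\sigma$.
Indeed, by compactness this is witnessed by finitely many families $\mathcal{J}$, and for fixed families we have an $F_\sigma$ condition on $x$ together with an open condition on $(x,y)$.
The set $\bigcup_n F_n \setminus (F_0 \cup \cdots \cup F_p)$ is $\sigma$-compact.
Hence the pairs $(x,y)$ with $x \in Y_{c,q}$ for which $\{x\} \times R(x) \times \{y\}$ misses it form a $\bP^0_3$ set $Z_{c,q,p}$.
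This set has the required property.
Since $R(x)$ is finite on $Y_{c,q}$, the sets $Z_{c,q,p}$ cover $\R^2 \times \R^2$.
\end{proof}

For the rest of the section, fix $X = \bigcap_{m \geq 1} G_m$ with each $G_m \subset \R^2$ open.
A family of paths in $X$ is \emph{$m$-bounded} if $v_{1/m}$ is bounded on it and all its members lie in one compact subset of $G_m$.
Finite families are $m$-bounded, and so are finite unions of $m$-bounded families.

\begin{lemma}
\label{lem:limit}
  Suppose that a sequence $(\gamma_n)$ of paths in $X$ is $m$-bounded for every $m$, and that $\gamma_n(0) \to x$ and $\gamma_n(1) \to y$.
  Then $(x,y) \in E_X$.
\end{lemma}

\begin{proof}
A subsequence converges in the Hausdorff metric to a continuum $L \subset X$ containing $x$ and $y$.
A path with $v_\epsilon \leq k$ is a union of $k+1$ continua of diameter at most $4\epsilon$: cut it whenever it reaches distance $2\epsilon$ from the previous cut point.
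This property passes to Hausdorff limits, so $L$ is path connected by Sierpi\'nski's criterion.
\end{proof}

Let $\rho(x,y) \in [0,\infty]$ be the infimum of the diameters of the paths in $X$ from $x$ to $y$.
This is the Mazurkiewicz distance, and every path in $X$ is $\rho$-continuous.
Let $K \subset X$ be the $\rho$-closure of the set of centers of triods in $X$.
The idea of isolating the triodic part by Moore's theorem also underlies \cite{BP01,DSR24,DSR}.

A \emph{leaf} is an arc component of $X \setminus K$.
An arc in $X$ is \emph{free} if its interior misses $K$.
A \emph{hair} is a free arc $\gamma$ with $\gamma(0) \notin K$ and $\gamma(1) \in K$, and $\gamma(1)$ is its \emph{foot}.

\begin{lemma}
\label{lem:free}
  A path in $X$ that starts outside a free arc can first meet it only at an endpoint.
  The set $K$ and every leaf are $\rho$-separable.
\end{lemma}

\begin{proof}
A first meeting at an interior point would make that point the center of a triod.

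If $K$ were not $\rho$-separable, there would be $r > 0$ and uncountably many centers at mutual $\rho$-distance greater than $2r$.
Triods of diameter less than $r$ with these centers are pairwise disjoint, contrary to Moore's theorem.

In a leaf with more than one point, fix an arc and a point $p$ of its interior.
As the leaf has no triod, every arc in it that starts at $p$ begins along one of the two halves of the fixed arc, and two arcs beginning along the same half are nested.
The leaf is thus the union of two chains of arcs.
A chain of closed subsets of the plane has a countable cofinal subchain, so the leaf is a countable union of arcs, each of which is $\rho$-compact.
\end{proof}

We come to the arcs that run side by side.
Let $\Omega$ be an open disc, and consider arcs that start in $\Omega$ and are not contained in $\overline{\Omega}$.
For such an arc $\gamma$, let $t(\gamma)$ be its first time on $\partial\Omega$, and put $\theta(\gamma) = \gamma(t(\gamma))$.
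We treat two cases together.
\begin{itemize}
\item In the \emph{leaf case}, $\mathcal{Q}$ consists of all such arcs in $X \setminus K$, and we put $\pi(\gamma) = (\gamma(0), \theta(\gamma), \gamma(1))$.
\item In the \emph{hair case}, $\mathcal{Q}$ consists of all such arcs that are hairs, and we put $\pi(\gamma) = (\gamma(0), \theta(\gamma), 0)$.
\end{itemize}

\begin{lemma}
\label{lem:squeeze}
  Let $m \geq 1$.
  In either case there are compact sets $F_0, F_1, \ldots$ covering $\pi(\mathcal{Q})$, and countably many leaves, called exceptional, with the following property.
  For each $n$, the arcs in $\pi^{-1}(F_n)$ that do not start in an exceptional leaf form an $m$-bounded family, and in the hair case their feet lie in one $\rho$-ball of radius $1/m$.
\end{lemma}

\begin{proof}
We metrize $\mathcal{Q}$ by the sum of the uniform distance, $|t(\gamma) - t(\gamma')|$ and, in the hair case, $\min\{1, \rho(\gamma(1), \gamma'(1))\}$.
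This metric is separable by Lemma~\ref{lem:free}.

Take $\gamma^* \in \mathcal{Q}$, let $w = \gamma^*(1)$, and let $N$ be the open $\epsilon$-ball around $\gamma^*$.
For $\gamma \in N$, put $\hat\gamma = \gamma$ in the leaf case.
In the hair case, let $\hat\gamma$ be $\gamma$ followed by a \emph{tail}, a path in $X$ of diameter less than $\epsilon$ that ends at $w$.
The point $\theta(\gamma)$ divides $\hat\gamma$ into a \emph{backward part}, which we traverse from $\theta(\gamma)$ to $\gamma(0)$, and a \emph{forward part}.
Let $D$ be an open disc around $\gamma^*(0)$ whose closure misses $\gamma^*([t(\gamma^*)/2, 1])$.
If $\epsilon < 1/(3m)$ is small enough, the following hold.
\begin{enumerate}
\item The arcs of $N$ start in a compact subset of $D$, and their forward parts avoid $D$.
\item There are a compact set $L \subset G_m$ and a number $q$ with $\hat\gamma \subset L$ and $v_{1/m}(\hat\gamma) \leq q$ for all $\gamma \in N$.
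\end{enumerate}
To find $q$, cut $[0,1]$ into finitely many intervals on which $\gamma^*$ has diameter less than $1/(3m)$.
Let $F$ be the closure of $\pi(N)$, a compact set.
Countably many balls $N$ of this kind cover $\mathcal{Q}$, so it suffices to find exceptional leaves for $F$.

Call $\alpha \in \pi^{-1}(F)$ \emph{good} if $\alpha \subset L$, $v_{1/m}(\alpha) \leq q$ and, in the hair case, $\rho(\alpha(1), w) \leq \epsilon$.
Otherwise it is \emph{bad}.
We claim that $\alpha \in \pi^{-1}(F)$ is good whenever it is the limit of a sequence in $\pi^{-1}(F)$ with pairwise disjoint interiors.
By separability, it follows that a maximal family of bad arcs with pairwise disjoint interiors is countable.
Every bad arc then starts in the leaf containing the interior of some member of this family, and we declare these leaves exceptional.

To prove the claim, choose topological coordinates on the plane in which $\alpha(t) = (t,0)$.
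We describe positions in these coordinates, while $\rho$ and $v_{1/m}$ keep their original meaning.
Let $t_0 = t(\alpha)$, and pick $t_1 \in (t_0, 1)$ with $\alpha(t_1) \notin \overline{\Omega}$.
Consider the rectangle
\[
  R = [\delta, 1-\delta] \times [-\delta, \delta], \qquad 0 < 3\delta < \min\{t_0, \ t_1 - t_0, \ 1 - t_1\}.
\]
We have $\alpha(0) \in D$ because $\pi(\alpha) \in F$.
So for small $\delta$, the square $[-\delta,\delta]^2$, which contains the left side of $R$, lies in $D$, and the segment $\{t_1\} \times [-\delta,\delta]$ misses $\overline{\Omega}$.
In the hair case $w \in K$, so either $w = \alpha(1)$ or $w \notin \alpha$.
In the latter event we also require $w \notin [0, 1+\delta] \times [-\delta,\delta]$.

Take three terms $\alpha_1, \alpha_2, \alpha_3$ of the sequence with $|\alpha_i(t) - (t,0)| < \delta/2$ for all $t$ and $|t(\alpha_i) - t_0| < \delta$.
In the hair case, we take them so late that their feet can be joined by paths in $X$ that stay within distance $\delta/2$ of $(1,0)$, both in the coordinates and in $\rho$.
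The endpoints of $\alpha_i$ lie outside $R$.
Between its last visit to the left side and its first visit to the right side, $\alpha_i$ is a crosscut of $R$ through $\theta(\alpha_i)$.
The three crosscuts are disjoint, and we number them so that those of $\alpha_1$ and $\alpha_3$ separate that of $\alpha_2$ from the top and bottom of $R$.
See Figure~\ref{fig:squeeze}.

\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[black!10] (0.3,0) circle (1.45);
\draw (1,-1) rectangle (9,1);
\draw[thick] plot[smooth] coordinates {(0.4,0.5) (2,0.6) (4,0.45) (6.5,0.6) (9.5,0.5)};
\draw[thick] plot[smooth] coordinates {(0.3,-0.1) (2,-0.05) (4,-0.1) (6.5,-0.15) (9.4,-0.1)};
\draw[thick] plot[smooth] coordinates {(0.4,-0.6) (2,-0.5) (4,-0.6) (6.5,-0.55) (9.5,-0.6)};
\draw[thick,densely dotted] (9.5,0.5) to[bend left=70] (9.5,-0.6);
\draw[dashed,<->] plot[smooth] coordinates {(0.4,0.15) (2,0.2) (4,0.12) (6.5,0.25) (10.6,0.15)};
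\fill (4,0.12) circle (0.06);
\node[left] at (0.35,0.55) {$\alpha_1$};
\node[left] at (0.3,-0.1) {$\alpha_2$};
\node[left] at (0.35,-0.65) {$\alpha_3$};
\node[right] at (10.6,0.15) {$\hat\gamma$};
\node[right] at (9.75,-0.45) {$\eta$};
\node[above] at (5,1) {$R$};
\node at (-0.85,0.25) {$D$};
\end{tikzpicture}
\end{center}
\caption{The free arcs $\alpha_1$ and $\alpha_3$ force $\hat\gamma$ to cross $R$. The dot marks $\theta(\gamma)$.}
\label{fig:squeeze}
\end{figure}

Since $\pi(\alpha_2) \in F$, we can choose $\gamma \in N$ with $\pi(\gamma)$ as close as we like to $\pi(\alpha_2)$.
We arrange that $\theta(\gamma)$ lies in a disc around $\theta(\alpha_2)$ which is contained in $(\delta, t_1) \times (-\delta,\delta)$ and misses $\alpha_1 \cup \alpha_3$, that $\gamma(0)$ is to the left of $R$, and in the leaf case that $\gamma(1)$ is to the right of $R$.
Both parts of $\hat\gamma$ then end outside $R$.
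By Lemma~\ref{lem:free}, neither can meet $\alpha_1$ or $\alpha_3$ before leaving $R$, so each first reaches $\partial R$ on the left or right side.
The forward part avoids $D$, so it reaches the right side.
The backward part stays in $\overline{\Omega}$, so it cannot pass $\{t_1\} \times [-\delta,\delta]$ and reaches the left side.

Thus $\hat\gamma$ has a subpath that crosses $R$ from left to right, visiting the segments $\{t\} \times [-\delta,\delta]$ for $\delta \leq t \leq 1-\delta$ in order.
These segments shrink to the points $\alpha(t)$ as $\delta \to 0$.
Hence $\alpha \subset L$, and since the inequalities defining $v_{1/m}$ are strict, also $v_{1/m}(\alpha) \leq q$.

It remains to consider the foot in the hair case, where we may assume $w \neq \alpha(1)$.
Let $\eta \subset X$ be an arc, or a single point, that joins the feet of $\alpha_1$ and $\alpha_3$ and stays within distance $\delta/2$ of $(1,0)$ in both senses.
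By Lemma~\ref{lem:free}, it meets $\alpha_1$ and $\alpha_3$ only in their feet.
Therefore $\eta$, the parts of $\alpha_1$ and $\alpha_3$ after their last visits to the left side of $R$, and a segment of that side form a Jordan curve $\Gamma \subset [\delta, 1+\delta] \times [-\delta,\delta]$.
The crosscut of $\alpha_2$ leaves the interior of this segment to the right, so it enters the inside of $\Gamma$, and it does not meet $\Gamma$ again before $\theta(\alpha_2)$.
So $\theta(\gamma)$ is inside $\Gamma$, whereas $w$ is outside.

The forward part of $\hat\gamma$ must therefore meet $\Gamma$.
It avoids $D$, which contains the segment and the starting points of $\alpha_1$ and $\alpha_3$, so by Lemma~\ref{lem:free} it meets $\eta$.
Now $\eta$ starts in $K$ and misses $\gamma(0)$, so if it meets the hair $\gamma$, then it contains $\gamma(1)$, by the same lemma.
In any event $\eta$ meets the tail of $\hat\gamma$.
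This gives $\rho(\alpha(1), w) \leq \delta/2 + \epsilon$, and letting $\delta \to 0$ proves the claim.
\end{proof}

Apply Lemma~\ref{lem:squeeze} in both cases, to all $m$ and all discs with rational center and radius.
Let $S$ be the union of $K$ and all the exceptional leaves.
It is $\rho$-separable by Lemma~\ref{lem:free}.
A \emph{stem} is either a constant path in $S$ or a hair that starts outside $S$, and its final point is again called its foot.

If the arc component of $x$ in $X$ meets $S$, then some stem starts at $x$.
This is clear for $x \in S$.
For $x \notin S$ the component must meet $K$, since otherwise it would be an exceptional leaf, and we follow an arc from $x$ to its first point in the $\rho$-closed set $K$.

\begin{lemma}
\label{lem:covers}
  Let $r > 0$ and $m \geq 1$.
  \begin{enumerate}
  \item The space $\R^2 \times \R^2$ has a countable cover by $\bP^0_3$ sets $Z$, for each of which the arcs $\gamma$ in $X \setminus S$ with $(\gamma(0), \gamma(1)) \in Z$ and $|\gamma(0) - \gamma(1)| > r$ form an $m$-bounded family.
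  \item The plane has a countable cover by $\bP^0_3$ sets $Z$, for each of which the stems that start in $Z$ and lie in arc components of diameter greater than $r$ form an $m$-bounded family, with feet in finitely many $\rho$-balls of radius $1/m$.
  \end{enumerate}
\end{lemma}

\begin{proof}
Cover $G_m$ by rational open discs $\Omega$ such that $\overline{\Omega} \subset G_m$ and the concentric open disc $\Omega'$ of twice the radius has diameter less than $\min\{r, 1/m\}$.
No path in $X$ starts in the closed set $\R^2 \setminus G_m$.
It is therefore enough to find covers for the paths that start in a single $\Omega$, and then intersect their members with $\Omega \times \R^2$ or $\Omega$.

The arcs in the first statement leave $\overline{\Omega}$.
Take the sets $F_n$ from the leaf case of Lemma~\ref{lem:squeeze}, and apply Lemma~\ref{lem:exits} to them and to $Y = (X \setminus K) \cap \Omega$.
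As $\theta(\gamma)$ is an exit of the component of $\gamma(0)$ in $Y$, the arcs associated with one member of the cover lie in finitely many sets $\pi^{-1}(F_n)$.
They start outside $S$, so they form an $m$-bounded family.

For stems that leave $\overline{\Omega}$, we argue in the same way with the hair case, and take the sections of the covering sets at $y = 0$.
The stems contained in $\overline{\Omega}$ form an $m$-bounded family, so only their feet need attention.
Each of those under consideration lies in an arc component of $X \cap \Omega'$ that meets $S$ and has an exit on $\partial\Omega'$.
Arc components of $X \cap \Omega'$ are $\rho$-open, so there are only countably many such components $W_i$, and each has $\rho$-diameter less than $1/m$.
Lemma~\ref{lem:infinite} with $A_i = W_i$ gives a $G_\delta$ cover whose members meet at most two of them.
The common refinement of the two covers proves the second statement.
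\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $r > 0$, and let $E^r = \{(x,y) \in E_X : |x-y| > r\}$.
Let $\mathcal{Z}_m$ consist of the sets $Z \cap (Z' \times Z'')$, where $Z$ is from the first cover of Lemma~\ref{lem:covers} and $Z', Z''$ are from the second.
Lemma~\ref{lem:hull} gives a $\bP^0_4$ set $H_r \supset E^r$.
We show that $H_r \subset E_X$.

Let $(x,y) \in H_r$, and let $(x_n, y_n) \in E^r$ be the approximating sequence.
Suppose that for infinitely many $n$, the arc component of $x_n$ misses $S$.
Join $x_n$ to $y_n$ by an arc for these $n$.
For each $m$, all but finitely many of the pairs lie in a single member of $\mathcal{Z}_m$, so the sequence of arcs is $m$-bounded.
Then $(x,y) \in E_X$ by Lemma~\ref{lem:limit}.

Otherwise, for large $n$ there are stems starting at $x_n$ and $y_n$, with feet $a_n$ and $b_n$.
As before, both sequences of stems are $m$-bounded for every $m$, and the feet form a $\rho$-totally bounded set.
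Pass to a subsequence along which $\rho(a_n, a_{n+1})$ and $\rho(b_n, b_{n+1})$ are less than $2^{-n}$, and let $a$ and $b$ be the limits of the feet in the plane.
By Lemma~\ref{lem:limit}, the pairs $(x,a)$ and $(y,b)$ are in $E_X$, and in particular $a, b \in X$.
Concatenating short paths between consecutive feet joins $a_1$ to $a$ and $b_1$ to $b$ within $X$.
Finally, $a_1$ is joined to $b_1$ through $x_1$ and $y_1$.
Hence $(x,y) \in E_X$.

We conclude that
\[
  E_X = (X \times X) \cap \bigcap_{k \geq 1} \big( \{(x,y) : |x-y| \leq 1/k\} \cup H_{1/k} \big),
\]
which is a $\bP^0_4$ set.
\end{proof}

\section{Lower bound}
\label{sec:lower}

We now prove Theorem~\ref{thm:lower} and the second half of Theorem~\ref{thm:access}.
The continuum $X$ will consist of a horizontal segment, a Cantor set of strands hanging from it, and a continuum without arcs on which the strands accumulate.
Zigzags in the upper parts of the strands leave only a prescribed $\bP^0_3$ set of them passable.
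The lower parts are then arranged so that finding a strand from its tip requires one more quantifier.

The upper parts use the familiar device of destroying an arc by infinitely many folds.

\begin{lemma}
\label{lem:gate}
  Let $B \subset C$ be a $\bP^0_3$ set and $Q = [0,1] \times [1,2]$.
  There is a compact set $F \subset Q$ and a continuous map $F \to C$ whose fibers $F_u$ are continua with the following properties.
  Each $F_u$ meets the top side of $Q$, meets the bottom side exactly in $(u,1)$, and contains a path between these sides if and only if $u \in B$.
\end{lemma}

\begin{proof}
Let $T_m$ be as in~\eqref{eq:normal}, and consider the layers $L_m = [0,1] \times [2 - 2^{1-m}, 2 - 2^{-m}]$ for $m \geq 1$.
Within a layer we measure height on a scale from $0$ to $1$.
Let $k_m$ be an embedding of $L_m$ into itself, as a strip that goes up, down and up again, which fixes the lower and upper edges pointwise, preserves the height of all points of height at least $1/3$, and sends the points of height $1/6$ above height $2/3$.
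Extend $k_m$ to $Q$ by the identity.

For a word $\sigma$, let $k_\sigma$ be the composition of the $k_m$ with $m \leq |\sigma|$ and $\sigma \in T_m$.
Put $a_i(s,t) = ((s+2i)/3, t)$ for $i = 0,1$.
Define embeddings of $Q$ into itself by $e_\emptyset = \mathrm{id}$ and $e_{\sigma i} = e_\sigma \circ k_\sigma \circ a_i$.
Let $F_u = \bigcap_n e_{u|n}(Q)$ and $F = \bigcup_u F_u$.
Since $e_{\sigma 0}(Q)$ and $e_{\sigma 1}(Q)$ are disjoint subsets of $e_\sigma(Q)$, only the assertion about paths needs proof.

If $u \in B$, each layer is folded finitely often along $u$.
Then $F_u \cap L_m$ is the image of a vertical segment under some $e_{u|n}$, so it is an arc joining the points with first coordinate $u$ on the lower and upper edges of $L_m$.
It lies in a vertical strip of width $3^{-m}$, so these arcs together with $(u,2)$ form a path.

If $u \notin B$, some layer $L_m$ is folded infinitely often.
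For a path in $L_m$ from the lower edge to the upper edge, count its successive descents from height $2/3$ to height $1/3$.
The maps $a_i$ preserve this number.
The map $k_m$ increases it, since it keeps the old descents and adds one by the time the original path first reaches height $1/3$.
A path across $L_m$ inside $F_u$ would thus have arbitrarily many descents, which is impossible.
\end{proof}

Next we describe the set to be encoded.
Fix a map $\nu : \N \to \N$ that takes each value infinitely often, and a bijection $\langle \cdot, \cdot \rangle : \N^2 \to \N$.
For a finite or infinite binary sequence $x$, let $j(x) = \{\nu(n) : x_n = 1\}$.
The set
\[
  P = \{ x \in \{0,1\}^\N : \forall a \ \exists b_0 \ \forall b \geq b_0 : \langle a,b \rangle \in j(x) \}
\]
is $\bP^0_4$-complete.
Indeed, it is a countable power of the $\bS^0_3$-complete set of binary matrices in which all but finitely many rows are nonzero \cite[Section~23.A]{Ke95}.

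We arrange the binary words in a tree by the method of true stages, which goes back to Dekker; see \cite{DGHT22}.
The root is the empty word, of depth $0$, and every word counts as its own ancestor.
The parent of $\sigma i$ is $\sigma$, with one exception.
If $i = 1$, the number $k = \nu(|\sigma|)$ is not in $j(\sigma)$, and $\sigma$ has depth greater than $k$, then the parent of $\sigma i$ is the ancestor of $\sigma$ of depth $k$.
A word $\sigma$ is \emph{true for $x$} if it is an ancestor of $x|n$ for infinitely many $n$.
Every proper ancestor of $x|(n+1)$ is an ancestor of $x|n$, so this then holds for all $n \geq |\sigma|$.

Each $x$ has exactly one true word of each depth $d$.
Namely, once no more numbers below $d$ enter $j(x|n)$, the depth of $x|n$ grows until it is at least $d$, and from then on its ancestor of depth $d$ does not change.
Conversely, every infinite branch of the tree consists of the true words of its union.
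If $\sigma$ is true for $x$ and has depth $k+1$, then
\begin{equation}
\label{eq:true}
  k \in j(x) \iff k \in j(\sigma),
\end{equation}
because a later first appearance of $k$ would remove $\sigma$ from the ancestors.

\begin{lemma}
\label{lem:tips}
  Let $\Sigma = [-1,2] \times \{0\}$.
  There are a continuum $M$ containing no arc, a homeomorphism $h : \R^2 \setminus \Sigma \to \R^2 \setminus M$ that is the identity outside the closed $1/2$-neighborhood of $\Sigma$, a continuous injection $\phi : \{0,1\}^\N \to M$, a map $\psi : \{0,1\}^\N \to C$, and a $\bP^0_3$ subset $B$ of $C$ contained in the image of $\psi$, such that $\psi^{-1}(B) = P$ and
  \[
    \lim_{s \downarrow 0} h(\psi(x), s) = \phi(x) \quad \text{for all } x \in \{0,1\}^\N.
  \]
\end{lemma}

\begin{proof}
We repeatedly modify a homeomorphism $h$ of the plane, initially the identity, and write $f(u) = h(u,0)$.
By the end of stage $n$ we will have chosen a closed $\delta_n$-neighborhood $N_n$ of $\Sigma$ and, for each word $\sigma$ of length at most $n$, a closed interval $J_\sigma$, a number $s_\sigma > 0$ and an open disc $O_\sigma$.
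We maintain three conditions on the objects chosen so far.
\begin{enumerate}
\item If $\sigma$ is a proper ancestor of $\tau$, then $J_\tau$ lies in the interior of $J_\sigma$. If neither word is an ancestor of the other, their intervals are disjoint. The interior of $J_\sigma$ contains a point of $C$ outside the intervals of its children.
\item The discs $O_{\sigma 0}$ and $O_{\sigma 1}$ have disjoint closures contained in $O_\sigma$. For $\sigma \neq \emptyset$, both $J_\sigma$ and $O_\sigma$ have diameter at most $2^{-|\sigma|}$.
\item We have $h(J_\sigma \times [0, s_\sigma]) \subset O_\sigma$.
\end{enumerate}
At stage $0$, take $J_\emptyset = [-1,2]$, $\delta_0 = s_\emptyset = 1/2$ and a large disc $O_\emptyset$.

All modifications are of one kind.
Let $I \subset [-1,2]$ be a closed interval and $D \subset I$ an open interval.
The pair $(D,I)$ is \emph{legal} if every $J_\sigma$ chosen so far that meets $D$ contains $I$.
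Given a legal pair, points $e \in D$ and $b \in I$, and $\delta > 0$, remove $(\R \setminus D) \times [0,\infty)$ from the open $\delta$-neighborhood of $I \times \{0\}$.
The remainder is open and connected, so some homeomorphism $g$ with compact support in it sends $(e,0)$ to $(b, -\delta/2)$.
To \emph{push $e$ to $b$} is to replace $h$ by $h \circ g$; see Figure~\ref{fig:push}.

\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw[thick,rounded corners] (0,0) -- (1.5,0) -- (1.5,-1) -- (8,-1) -- (8,-0.4) -- (2.5,-0.4) -- (2.5,0) -- (10,0);
\foreach \x in {0.5,1,3,3.5,5,5.5,7.5,8,9.5}{\draw[black!60] (\x,1.2) -- (\x,0);}
\draw[black!60,rounded corners] (2,1.2) -- (2,-0.7) -- (8,-0.7);
\fill (8,-0.7) circle (0.06);
\fill (8,0) circle (0.06);
\node[above] at (2,1.2) {$e$};
\node[above] at (8,1.2) {$b$};
\end{tikzpicture}
\end{center}
\caption{A push moves the tip of the strand at $e$ along the underside of the other tips.}
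\label{fig:push}
\end{figure}

A push does not change $f$ outside $D$.
By taking $\delta$ small, we can put the new $f(e)$ arbitrarily close to the old $f(b)$, and keep the new $f(I)$ in an arbitrarily small neighborhood of the old one.
Condition~3 is also preserved for small $\delta$.
Indeed, if $J_\sigma$ misses $D$, then $h$ is unchanged on $J_\sigma \times [0,s_\sigma]$.
Otherwise $f(I) \subset O_\sigma$, so $h$ maps the support of $g$ into $O_\sigma$.
We make all pushes after stage $n$ with support in $N_n$.

Stage $n+1$ has two parts.
In the first, we treat the words $\sigma$ of length $n$ in turn.
For $i = 0,1$, let $\tau_i$ be the parent of $\sigma i$, so that $J_\sigma \subset J_{\tau_i}$.
By condition~1 and because $C$ is perfect, there are disjoint open intervals $D_i \subset J_{\tau_i}$ that miss the intervals of the existing children of $\tau_i$ and contain points $e_i \in C$.
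The pairs $(D_i, J_{\tau_i})$ are legal.
Push each $e_i$ to a point of $J_\sigma$, so that $f(e_0)$ and $f(e_1)$ become distinct points of $O_\sigma$.
Then choose small discs $O_{\sigma i}$ around $f(e_i)$, small intervals $J_{\sigma i} \subset D_i$ around $e_i$ and small numbers $s_{\sigma i}$, so that conditions 1--3 hold.

The second part prevents arcs in $M$.
Enumerate all tuples $(\ell, p, q, k)$ in which $\ell$ is one of the two coordinate functions, $p < q$ are rational and $k \in \N$, and take the $n$th one.
Put $c = (q-p)/10$ and $p_i = p + 2ic$.
A \emph{crossing} is a closed subinterval of $[-1,2]$ on which $\ell \circ f$ takes the values $p_1$ and $p_4$ at the two ends, and values strictly between them elsewhere.
There are finitely many crossings, and their interiors are disjoint.
Each contains a closed interval $I$ that $\ell \circ f$ maps onto $[p_2,p_3]$, with its endpoints $b_0$ and $b_1$ going to $p_2$ and $p_3$.

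Let $J_\sigma$ be the smallest chosen interval containing $I$.
The intervals of its children are disjoint, closed and finite in number, and none contains $I$, so some open interval $D \subset I$ misses them all.
The pair $(D,I)$ is legal.
Take points $e_0 < \cdots < e_k$ in disjoint open subintervals of $D$, and use these subintervals to push $e_i$ to $b_{i \bmod 2}$.
We do this so accurately that $\ell(f(I)) \subset (p_1,p_4)$ still holds and consecutive values $\ell(f(e_i))$ differ by more than $3c/2$.
The set of crossings does not change.

After treating every crossing, choose $\delta_{n+1} < \delta_n/2$ so that $|h(z) - f(\mathrm{pr}(z))| < c/4$ on $N_{n+1}$, where $(\mathrm{pr}(z), 0)$ is the point of $\Sigma$ nearest to $z$.
Suppose that $\gamma$ is a path in $h(N_{n+1})$ on which $\ell$ takes both values $p$ and $q$.
Then $\mathrm{pr} \circ h^{-1} \circ \gamma$ runs through a whole crossing, and so visits its points $e_0, \ldots, e_k$ in increasing or decreasing order.
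Hence $v_c(\gamma) \geq k$.
This completes the stage.

Let $h_n$ be the homeomorphism at the end of stage $n$.
For $k \geq n$ we have $h_k = h_n$ outside $N_n$ and $h_k(N_n) = h_n(N_n)$.
Thus $M = \bigcap_n h_n(N_n)$ is a continuum, and the $h_n$ stabilize locally to a homeomorphism $h : \R^2 \setminus \Sigma \to \R^2 \setminus M$.
A nonconstant path in $M$ would have $v_c \geq k$ for some $c > 0$ and all $k$, so $M$ contains no arc.

Let $\phi(x)$ be the point of $\bigcap_n \overline{O_{x|n}}$, and let $\psi(x) \in C$ be the common point of the intervals $J_\sigma$ with $\sigma$ true for $x$.
Condition~2 makes $\phi$ a continuous injection.
Condition~3 gives $h(\psi(x), s) \to \phi(x)$, and hence $\phi(x) \in M$.
The image of $\psi$ consists of the points that lie in some $J_\sigma$ of each depth, so it is $\bP^0_3$.
Let $V_k$ be the union of the interiors of those $J_\sigma$ for which $\sigma$ has depth $k+1$ and $k \notin j(\sigma)$.
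By~\eqref{eq:true}, we have $\psi(x) \in V_k$ exactly when $k \notin j(x)$.
We can therefore take
\[
  B = \{ u \in \psi(\{0,1\}^\N) : \forall a \ \exists b_0 \ \forall b \geq b_0 : u \notin V_{\langle a,b \rangle} \}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the objects of Lemma~\ref{lem:tips}, and apply Lemma~\ref{lem:gate} to $B$.
The \emph{strand} at $u \in C$ is the set $F_u \cup h(\{u\} \times (0,1])$.
Let $X$ be the union of $M$, all strands and the segment $L = [0,1] \times \{2\}$.
It is compact, and it is connected because each strand is connected, meets $L$ and accumulates on $M$.
Let $A$ be the arc component containing $L$.
By Theorem~\ref{thm:upper}, it suffices to show that $\phi^{-1}(A) = P$.

If $x \in P$, then $\psi(x) \in B$, so the strand at $\psi(x)$ leads from $L$ to $\phi(x)$.

Conversely, let $\gamma$ be an arc in $X$ from $L$ to $\phi(x)$ that meets $L$ only at its start.
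The map sending each strand to its index is continuous on $X \setminus (L \cup M)$ and has values in $C$.
So on any time interval during which $\gamma$ avoids $L \cup M$, it stays in one strand.
It cannot leave $M$ and return to it, as it would then pass twice through a point $h(u,s)$ with $s$ small.
Since $M$ contains no arc, $\gamma$ meets $M$ only at its end.
Its interior therefore lies in one strand, say at $u$, and $\gamma$ crosses $F_u$ from top to bottom.
Hence $u \in B$, so $u = \psi(x')$ for some $x' \in P$.
This strand converges to $\phi(x')$, so $\phi(x) = \phi(x')$ and $x = x' \in P$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:access}]
Let $B \subset C$ be $\bP^0_3$-complete, with $T_m$ as in~\eqref{eq:normal}.
Let $d_\sigma$ be the largest of $2^{-|\sigma|-1}$ and the numbers $2^{-m}$ with $\sigma \in T_m$.
Then $u \in B$ if and only if $d_{u|n} \to 0$.

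Let $I_\sigma$ be the closed interval of length $3^{-|\sigma|}$ corresponding to $\sigma$ in the construction of $C$, extended by $3^{-|\sigma|}/10$ at both ends.
Put $R_\sigma = I_\sigma \times [-1, 2^{-|\sigma|}]$.
The \emph{door} of $R_\sigma$ is the part of its left side with second coordinate in $(-1, -d_\sigma)$.
Let $F$ be the union of $C \times [-1,0]$ and all the boundaries $\partial R_\sigma$ with their doors removed.
This is a continuum.
Its complement $U$ is a domain, consisting of the exterior of $R_\emptyset$, the doors, and the connected rooms $\operatorname{int} R_\sigma \setminus (R_{\sigma 0} \cup R_{\sigma 1})$.

Let $u \in C$.
A $U$-path from $(u,0)$ to the exterior passes through the door of every $R_{u|n}$.
These doors approach $F$, so the times of passage tend to $0$, which forces $d_{u|n} \to 0$.
Conversely, mark the point of height $-3d_\sigma/2$ on each door.
The marks of $\sigma$ and $\sigma i$ can be joined through the room of $\sigma$ without going below the lower of the two.
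If $d_{u|n} \to 0$, the concatenation of these paths along $u$ converges to $(u,0)$.
Thus $(u,0)$ is accessible from $U$ exactly when $u \in B$.
\end{proof}

\section{Conclusion}

The optimal Borel class for arc connection in the plane is $\bP^0_4$.
The answer is the same for continua and for $G_\delta$ sets, and for single components and the whole relation.
Accessibility from a domain is one level simpler.
In the proofs, the extra level comes from uncountable families of parallel free arcs, which open sets do not have.

For open sets with infinitely many components, Theorem~\ref{thm:access} and Corollary~\ref{cor:access} leave a gap between $\bP^0_3$ and $\bD^0_4$.

\begin{problem}
  What is the optimal level of the difference hierarchy over $\bS^0_3$ for the accessible boundary points of planar open sets?
\end{problem}

Lemmas~\ref{lem:no-room} and~\ref{lem:squeeze} rely on the nonplanarity of $K_{3,3}$ and on the straightening of arcs.
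Both facts have analogues on compact surfaces, although the first then involves a larger graph.

\begin{problem}
  Does Theorem~\ref{thm:upper} hold for the $G_\delta$ subsets of every separable metrizable surface, including those of infinite genus?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Be98}
H.~Becker.
The number of path-components of a compact subset of $\R^n$.
In \emph{Logic Colloquium '95 (Haifa)}, Lecture Notes in Logic 11, pages 1--16. Springer, 1998.

\bibitem{BP01}
H.~Becker and R.~Pol.
Note on path-components in complete spaces.
\emph{Topology Appl.}, 114:107--114, 2001.

\bibitem{DGHT22}
A.~Day, N.~Greenberg, M.~Harrison-Trainor and D.~Turetsky.
Iterated priority arguments in descriptive set theory.
arXiv:2211.07958.

\bibitem{DSR24}
G.~Debs and J.~Saint Raymond.
On the arc-wise connection relation in the plane.
\emph{Topology Appl.}, 353:108975, 2024.

\bibitem{DSR}
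G.~Debs and J.~Saint Raymond.
The descriptive complexity of the set of arc-connected compact subsets of the plane.
\emph{Fund. Math.}, published online.

\bibitem{HUV26}
M.~Hevessy, Y.~Uyar and B.~Vejnar.
The complexity of connectedness relations on Polish spaces.
arXiv:2601.00601.

\bibitem{Ke95}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{KS82}
K.~Kunen and M.~Starbird.
Arc components in metric continua.
\emph{Topology Appl.}, 14:167--170, 1982.

\bibitem{Ma36}
S.~Mazurkiewicz.
\"Uber erreichbare Punkte.
\emph{Fund. Math.}, 26:150--155, 1936.

\bibitem{Mo28}
R.~L. Moore.
Concerning triods in the plane and the junction points of plane continua.
\emph{Proc. Natl. Acad. Sci. USA}, 14:85--88, 1928.

\bibitem{Na92}
S.~B. Nadler, Jr.
\emph{Continuum Theory: An Introduction}.
Marcel Dekker, 1992.

\bibitem{So94}
S.~Solecki.
Covering analytic sets by families of closed sets.
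\emph{J. Symbolic Logic}, 59:1022--1031, 1994.

\bibitem{To23}
I.~T\"orm\"a.
Infinite Hex is arithmetic.
arXiv preprint, 2023.

\bibitem{Uy25}
Y.~Uyar.
The complexity of arc-connectedness relation in the plane.
arXiv:2509.24596.

\bibitem{Wh28}
G.~T. Whyburn.
Concerning accessibility in the plane and regular accessibility in $n$ dimensions.
\emph{Bull. Amer. Math. Soc.}, 34:504--510, 1928.

\end{thebibliography}

\end{document}
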